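\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Resolvent criteria and Banach space geometry]{Resolvent criteria for semigroups and the geometry of Banach spaces}
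\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the Banach spaces on which resolvent bounds determine the asymptotic behavior of strongly continuous semigroups. Each of the theorems of Gearhart--Pr\"uss, Borichev--Tomilov and Rozendaal--Veraar characterizes Hilbert spaces: if it holds on the closed subspaces of $L^{2}(0,1;X)$, then $X$ is isomorphic to a Hilbert space. In a similar sense the Weis--Wrobel theorem determines the Fourier type index of $X$, and Weis' theorem on positive semigroups characterizes $L^{p}$-spaces. For every $X$ we also find the optimal decay rate, on the same class of subspaces, of bounded semigroups with polynomially growing resolvent. It arises from the Batty--Duyckaerts rate when $\log t$ is replaced by the logarithm of the norm of the $X$-valued discrete Fourier transform of size $t$. We apply these results to a problem of Seifert and to an endpoint question of Rozendaal and Veraar.
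\end{abstract}

\maketitle

\section{Introduction}

Let $(T(t))_{t\geq0}$ be a $C_{0}$-semigroup with generator $-A$ on a Banach space $X$. If $X$ is a Hilbert space, then norm bounds for the resolvent of $A$ give precise information about the size of $T(t)$. We have three theorems in mind. The first is due to Gearhart and Pr\"uss (see \cite[Theorem 5.2.1]{ABHN}), the second to Rozendaal and Veraar \cite[Theorem 1.1]{RV}, and the third to Borichev and Tomilov \cite{BT}.
\begin{itemize}
\item[(GP)] The growth bound $\w_{0}(T)$ equals the abscissa $s_{0}(-A)$ of uniform boundedness of the resolvent.
\item[(RV$_{\alpha}$)] If $\C_{-}\subseteq\rho(A)$ and
\begin{equation}\label{eq:RV}
\|(\lambda+A)^{-1}\|\leq K(\Real(\lambda)^{-\alpha}+1)\qquad(\lambda\in\C_{+}),
\end{equation}
then $\|T(t)\|=O(t^{\alpha})$ as $t\to\infty$.
\item[(BT$_{\alpha}$)] If
\begin{equation}\label{eq:BT}
\sup_{t\geq0}\|T(t)\|<\infty,\quad i\R\subseteq\rho(A),\quad \|(i\xi+A)^{-1}\|\leq K(1+|\xi|)^{\alpha}\quad(\xi\in\R),
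\end{equation}
then $\|T(t)A^{-1}\|=O(t^{-1/\alpha})$ as $t\to\infty$.
\end{itemize}
We say that a Banach space \emph{has} one of these properties if the statement is true for every $C_{0}$-semigroup on it. Counterexamples are known on particular spaces, and there are substitutes in which one loses either regularity or a logarithm. It is then natural to ask which geometric conditions are really needed, and how large the loss is on a given space.

The question cannot be answered by looking at $X$ alone, because $X$ may carry too few semigroups. On $\ell^{\infty}$, for instance, every generator is bounded \cite{Lotz}, and all three properties hold. This obstruction disappears on passing to $L^{2}(0,1;X)$ and its subspaces, and in that setting we give complete answers. Our first main result is the following.

\begin{theorem}\label{thm:Hilbert}
For a Banach space $X$ the following are equivalent:
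\begin{enumerate}
\item\label{H1} $X$ is isomorphic to a Hilbert space;
\item\label{H2} $L^{2}(0,1;X)$ has property \textup{(RV$_{\alpha}$)} for some $\alpha>1$;
\item\label{H3} every closed subspace of $L^{2}(0,1;X)$ has property \textup{(GP)};
\item\label{H4} for some $\alpha>0$, every closed subspace of $L^{2}(0,1;X)$ has property \textup{(BT$_{\alpha}$)}.
\end{enumerate}
\end{theorem}

One function measures the failure of these properties. For $n$ a power of $2$, let $\ph_{X}(n)$ be the norm on $\ell^{2}_{n}(X)$ of the discrete Fourier transform
\[
(\F_{n}x)_{k}:=\frac{1}{\sqrt{n}}\sum_{j=0}^{n-1}e^{-2\pi ijk/n}x_{j}\qquad(0\leq k<n).
\]
Set $\ph_{X}(t):=\ph_{X}(n)$ for $t\in[n,2n)$. Then $1\leq\ph_{X}(t)\leq\sqrt{t}$. Our second main result gives the exact decay rate in terms of $\ph_{X}$.

\begin{theorem}\label{thm:decay}
Let $X$ be a Banach space and $\alpha>0$.
\begin{enumerate}
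\item\label{D1} For each $C_{0}$-semigroup satisfying \eqref{eq:BT} on $X$, or on a closed subspace of $L^{2}(0,1;X)$, there is a $C>0$ such that
\[
\|T(t)A^{-1}\|\leq C\Big(\frac{\log(2\ph_{X}(t))}{t}\Big)^{1/\alpha}\qquad(t\geq1).
\]
\item\label{D2} There exist a $c>0$ and a contraction semigroup satisfying \eqref{eq:BT} on a closed subspace of $L^{2}(0,1;X)$ such that
\[
\|T(t)A^{-1}\|\geq c\Big(\frac{\log(2\ph_{X}(t))}{t}\Big)^{1/\alpha}\qquad(t\geq1).
\]
\end{enumerate}
\end{theorem}

On a Hilbert space $\ph_{X}=1$, and \eqref{D1} is the Borichev--Tomilov theorem. The trivial bound $\ph_{X}(t)\leq\sqrt{t}$ gives the rate $(\log(t)/t)^{1/\alpha}$ of Batty and Duyckaerts \cite{BD}. That rate was shown in \cite{BT} to be sharp on a space of uniformly continuous functions, and Seifert \cite[Problem 15]{OP} asked how the logarithm depends on the geometry of $X$. Theorem \ref{thm:decay} answers this, and in Corollary \ref{cor:Seifert} we show that every power of the logarithm between $0$ and $1$ occurs.

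Next we consider the loss of regularity. Let $\w_{\gamma}(T)$ be the growth bound for initial values in the fractional domain of order $\gamma$. Weis and Wrobel \cite{WW} proved that $\w_{1/p-1/p'}(T)\leq s_{0}(-A)$ if $X$ has Fourier type $p$. By \cite[Proposition 3.9]{RV}, on such a space the Kreiss condition
\begin{equation}\label{eq:Kreiss}
\C_{-}\subseteq\rho(A),\qquad\|(\lambda+A)^{-1}\|\leq\frac{K}{\Real(\lambda)}\quad(\lambda\in\C_{+})
\end{equation}
implies at most linear growth on fractional domains of order $\gamma>\frac1p-\frac1{p'}$. We prove a converse. Let $p_{X}$ be the supremum of the Fourier types of $X$, and set $\gamma_{X}:=1/p_{X}-1/p_{X}'$.

\begin{theorem}\label{thm:Fourier}
Let $X$ be a Banach space and $\gamma>0$. Then $\w_{\gamma}(T)\leq s_{0}(-A)$ holds for all $C_{0}$-semigroups on $L^{2}(0,1;X)$ if and only if $\gamma\geq\gamma_{X}$. Moreover, there is a $C_{0}$-group on $L^{2}(0,1;X)$ which satisfies \eqref{eq:Kreiss} and for which $\w_{\gamma}(T)>0$ whenever $0\leq\gamma<\gamma_{X}$.
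\end{theorem}

So there is no Banach space $X$ for which the Weis--Wrobel exponent $\gamma_{X}$ can be lowered on $L^{2}(0,1;X)$. Finally, Weis \cite{Weis95} proved that $\w_{0}(T)$ equals the spectral bound $s(-A)$ for positive semigroups on $L^{p}$-spaces, and \cite[Theorem 1.1]{RV} contains a quantitative version. This assumption on the space is necessary as well.

\begin{theorem}\label{thm:positive}
Let $X$ be a Banach lattice and $p\in[1,\infty)$. Then $\w_{0}(T)=s(-A)$ holds for all positive $C_{0}$-semigroups on all closed sublattices of $L^{p}(0,1;X)$ if and only if $X$ is lattice isomorphic to an $L^{p}$-space.
\end{theorem}

The closest earlier results that we know of are counterexamples on specific spaces. Besides the one in \cite{BT}, these include Arendt's positive semigroup on $L^{p}\cap L^{q}$ \cite[Example 5.1.11]{ABHN}, which was used in \cite[Section 4]{WW} to show that the exponent $\frac1p-\frac1{p'}$ is sharp for some space of Fourier type $p$, and an example of Weis on $L^{p}$ \cite[Example 4.4]{Weis97}. For recent refinements of (RV$_{\alpha}$) on Hilbert spaces we refer to \cite{Arnold,DFP}. A characterization of Hilbert spaces by a different semigroup property, maximal regularity, was obtained by Kalton and Lancien \cite{KL} among spaces with an unconditional basis. We do not know whether the subspaces can be avoided in Theorem \ref{thm:Hilbert}\eqref{H3} and \eqref{H4}.

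For the upper bound in Theorem \ref{thm:decay} we follow the Fourier multiplier approach of \cite{Weis97,RV}, but we first sample the orbit at finitely many times. The geometry of $X$ then enters only through one discrete Fourier transform and its inverse. This is combined with a contour shift as in \cite{BD} and a smoothing argument as in \cite{CS}. For the converse statements we factor a large operator into many bounded steps, none of which expands a single frequency, and we let a semigroup run through these steps. One factorization comes from the fast Fourier transform \cite{CT}. Another interpolates between two norms, in the spirit of Arendt's example. The use of nilpotent blocks that are separated along the imaginary axis goes back to Zabczyk \cite{Zabczyk}.

Section \ref{sec:app} contains the application to Seifert's problem. There we also show that the endpoint $\gamma=\frac1p-\frac1{p'}$ cannot be included in \cite[Proposition 3.9]{RV}, which was left open in that article.

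\section{Notation and preliminaries}

All Banach spaces are complex and nonzero, and $\C_{\pm}:=\{\lambda\in\C\mid\pm\Real(\lambda)>0\}$. The letters $C$ and $c$ denote positive constants that may change from line to line. The circle $\T=\R/2\pi\Z$ carries normalized Lebesgue measure. We will often use that a countable $\ell^{p}$-sum of copies of $L^{p}(\T;X)$ is isometric to $L^{p}(0,1;X)$.

If $-A$ generates a $C_{0}$-semigroup $(T(t))_{t\geq0}$ on $X$ and $\gamma\geq0$, then $X_{\gamma}:=D((\w+A)^{\gamma})$ for a large $\w$. We let $\w_{\gamma}(T)$ be the infimum of all $\w\in\R$ for which $\|T(t)\|_{\La(X_{\gamma},X)}=O(e^{\w t})$. The number $s(-A)$ is the supremum of the real parts of the spectrum of $-A$, and $s_{0}(-A)$ is the infimum of all $\w>s(-A)$ such that $(\lambda+A)^{-1}$ is bounded on $\{\Real(\lambda)>\w\}$. For standard facts about semigroups, including the moment inequality for fractional powers, see \cite{EN}.

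For an $X$-valued trigonometric polynomial $f$ we write
\[
\|f\|_{2}:=\|f\|_{L^{2}(\T;X)}\quad\text{and}\quad[f]:=\|\wh f\|_{\ell^{2}(\Z;X)}.
\]
The space $X$ has \emph{Fourier type} $p\in[1,2]$ if $\|f\|_{L^{p'}(\T;X)}\leq C\|\wh f\|_{\ell^{p}(\Z;X)}$ for all such $f$. This is equivalent to the usual definition on $\R$ \cite[Proposition 2.4.20]{HNVW1}. By Minkowski's inequality, $X$ and $L^{2}(0,1;X)$ have the same Fourier types. Kwapie\'n's theorem \cite{Kwapien} says that $X$ has Fourier type $2$ if and only if it is isomorphic to a Hilbert space.

The quantities $\ph_{X}(n)$ are classical, see \cite{Bourgain,PW} and \cite[Section 13.1]{HNVW3}. We claim no novelty for the remainder of this section, but we prove what we need. Note that $\F_{n}^{-1}$ also has norm $\ph_{X}(n)$, since it differs from $\F_{n}$ by a permutation.

\begin{lemma}\label{lem:phi}
The function $\ph_{X}$ is nondecreasing, and $\ph_{X}(mn)\leq\ph_{X}(m)\ph_{X}(n)$ if $m$ and $n$ are powers of $2$. In particular,
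\begin{equation}\label{eq:power}
\ph_{X}(t^{k})\leq(2\ph_{X}(t))^{k}\qquad(t\geq1,\ k\in\N).
\end{equation}
One has $\ph_{Z}\leq\ph_{X}$ for each closed subspace $Z$ of $L^{2}(0,1;X)$. If $\ph_{X}$ is bounded, then $X$ is isomorphic to a Hilbert space.
\end{lemma}

\begin{proof}
Applying $\F_{2n}$ to vectors supported on the even indices gives $\ph_{X}(n)\leq\ph_{X}(2n)$. For $j=j_{1}+mj_{2}$ and $k=nk_{1}+k_{2}$ one has
\[
\frac{jk}{mn}\equiv\frac{j_{2}k_{2}}{n}+\frac{j_{1}k_{2}}{mn}+\frac{j_{1}k_{1}}{m}\pmod 1.
\]
Hence $\F_{mn}$ is the composition of $\F_{n}$ in one variable, a unimodular multiplication, and $\F_{m}$ in the other variable. This proves submultiplicativity, and \eqref{eq:power} follows since $\ph_{X}(2)\leq2$. The statement about $Z$ follows from Fubini's theorem. Finally, if the frequencies of $f$ lie in $[0,n)$, then
\[
\frac1n\sum_{j=0}^{n-1}\|f(\theta+2\pi j/n)\|^{2}\leq\ph_{X}(n)^{2}[f]^{2}\qquad(\theta\in\T).
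\]
Integrating, we see that $X$ has Fourier type $2$ if $\ph_{X}$ is bounded.
\end{proof}

\begin{lemma}\label{lem:uv}
Let $n$ be a power of $2$. There exist nonzero $X$-valued trigonometric polynomials $u$ and $v$ of degree less than $2n$ such that
\[
[u]\geq\tfrac16\ph_{X}(n)\|u\|_{2}\quad\text{and}\quad\|v\|_{2}\geq\tfrac16\ph_{X}(n)[v].
\]
\end{lemma}

\begin{proof}
Choose a unit vector $x\in\ell^{2}_{n}(X)$ with $\|\F_{n}x\|\geq\frac12\ph_{X}(n)$, and set $\theta_{j}:=2\pi j/n$. Let $\Phi\geq0$ be the Fej\'er kernel with $\wh\Phi(k)=(1-\frac{|k|}{2n})_{+}$. Then $\wh\Phi\geq\frac12$ on $[0,n)$, and $\frac1n\sum_{j=0}^{n-1}\Phi(\theta-\theta_{j})=1+\cos(n\theta)\leq2$. Set
\[
u(\theta):=\frac{1}{\sqrt n}\sum_{j=0}^{n-1}\Phi(\theta-\theta_{j})x_{j},\qquad v(\theta):=\sum_{k=0}^{n-1}\wh\Phi(k)^{-1}e^{-ik\theta}x_{k}.
\]
By Cauchy--Schwarz, $\|u(\theta)\|^{2}\leq2\sum_{j}\Phi(\theta-\theta_{j})\|x_{j}\|^{2}$, so $\|u\|_{2}\leq\sqrt2$. Also $\wh u(k)=\wh\Phi(k)(\F_{n}x)_{k}$ for $0\leq k<n$, so $[u]\geq\frac14\ph_{X}(n)$. Next, $[v]\leq2$, and Jensen's inequality gives
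\[
\|\F_{n}x\|^{2}=\frac1n\sum_{j=0}^{n-1}\|\Phi*v(\theta_{j})\|^{2}\leq2\|v\|_{2}^{2}.
\]
Both ratios are therefore at least $\ph_{X}(n)/(4\sqrt2)$.
\end{proof}

The next proposition rests on Bourgain's idea \cite{Bourgain} of sampling along a random arithmetic progression. It is important for us that the exponent is preserved.

\begin{proposition}\label{prop:index}
One has $\log\ph_{X}(t)/\log t\to\gamma_{X}/2$ as $t\to\infty$, and $\ph_{X}(n)^{2}\geq n^{\gamma_{X}}$ if $n$ is a power of $2$.
\end{proposition}

\begin{proof}
By submultiplicativity the limit exists, and it equals the infimum of $\log\ph_{X}(n)/\log n$ over $n=2,4,8,\ldots$. If $X$ has Fourier type $p$, then $\|v\|_{2}\leq Cn^{1/p-1/2}[v]$ for $v$ of degree less than $2n$. By Lemma \ref{lem:uv} the limit is thus at most $1/p_{X}-1/2=\gamma_{X}/2$. It remains to show the following: if $p\in(1,2]$ and $\ph_{X}(n)\leq Cn^{1/p-1/2}$ for all $n$, then $X$ has Fourier type $r$ for each $r\in(1,p)$.

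Let $\Lambda\subseteq\Z$ have $N\geq1$ elements, and let $f(t)=\sum_{k\in\Lambda}e^{ikt}x_{k}$ with $\|x_{k}\|\leq1$. Given $m\in\N$ and $\theta\in\T$, write $k\theta\equiv2\pi(\nu_{k}+\eta_{k})/m$ with $\nu_{k}\in\{0,\ldots,m-1\}$ and $\eta_{k}\in[0,1)$. Set $\Lambda_{\nu}:=\{k\in\Lambda\mid\nu_{k}=\nu\}$ and $f_{\nu,j}(t):=\sum_{k\in\Lambda_{\nu}}\eta_{k}^{j}e^{ikt}x_{k}$. Expanding $e^{2\pi il\eta_{k}/m}$ gives
\begin{equation}\label{eq:Taylor}
f(t+l\theta)=\sum_{j=0}^{\infty}\frac{(2\pi il/m)^{j}}{j!}\sum_{\nu=0}^{m-1}e^{2\pi il\nu/m}f_{\nu,j}(t)\qquad(0\leq l<m).
\end{equation}
If $k\neq k'$, then the set of $\theta$ with $\nu_{k}=\nu_{k'}$ has measure at most $2/m$. Hence
\begin{equation}\label{eq:collisions}
\int_{\T}\sum_{\nu}|\Lambda_{\nu}|^{2}\ud\theta\leq N+\frac{2N^{2}}{m}.
\end{equation}

First let $m\in[N,2N)$ be a power of $2$, and choose $\theta$ with $\sum_{\nu}|\Lambda_{\nu}|^{2}\leq3N$. Take the $L^{2}$-mean of \eqref{eq:Taylor} over $l$ and $t$. Since $\|f_{\nu,j}(t)\|\leq|\Lambda_{\nu}|$, we obtain
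\begin{equation}\label{eq:sets}
\|f\|_{2}\leq e^{2\pi}\ph_{X}(m)\sqrt{3N}\leq CN^{1/p}.
\end{equation}

Now let $\lambda>0$, and suppose that $\Omega:=\{\|f\|>\lambda\}$ has measure $\mu>0$. We claim that $\lambda\mu^{1/p'}\leq CN^{1/p}$. Since $\lambda\leq N$, this is clear if $\mu\leq1/N$. Otherwise let $m:=\lfloor1/\mu\rfloor\leq N$, so that $\frac12\leq m\mu\leq1$. For $(t,\theta)$ uniformly distributed on $\T^{2}$, the points $t+l\theta$ with $0\leq l<m$ are uniformly distributed and pairwise independent. So one of them lies in $\Omega$ with probability at least $m\mu-(m\mu)^{2}/2\geq\frac38$. We use \eqref{eq:Taylor}, apply \eqref{eq:sets} to each $f_{\nu,j}$, and then use H\"older's inequality and \eqref{eq:collisions}:
\[
\tfrac38\lambda\leq\int_{\T^{2}}\max_{l}\|f(t+l\theta)\|\ud t\ud\theta\leq C\int_{\T}\sum_{\nu}|\Lambda_{\nu}|^{1/p}\ud\theta\leq Cm^{1-\frac{1}{2p}}\Big(\frac{3N^{2}}{m}\Big)^{\frac1{2p}}.
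\]
The right-hand side is $Cm^{1/p'}N^{1/p}$, which proves the claim.

Splitting a coefficient sequence into dyadic level sets, we conclude that $\wh f\mapsto f$ is bounded from $\ell^{p,1}(\Z;X)$ to $L^{p',\infty}(\T;X)$. It is also bounded from $\ell^{1}(\Z;X)$ to $L^{\infty}(\T;X)$. By real interpolation it maps $\ell^{r}(\Z;X)$ to $L^{r',r}(\T;X)\subseteq L^{r'}(\T;X)$.
\end{proof}

\section{Growth and decay results}

\subsection{General Banach spaces}

In this subsection we prove Theorem \ref{thm:decay}\eqref{D1}. By Lemma \ref{lem:phi} it suffices to consider a semigroup on $X$ itself. Assume \eqref{eq:BT} and set $M:=\sup_{t\geq0}\|T(t)\|$. For $f\in C_{c}^{\infty}(\R)$ let $\wt f(z):=\int_{\R}f(s)e^{zs}\ud s$. If $f$ is supported in $(0,\infty)$, let $T_{f}:=\int_{0}^{\infty}f(s)T(s)\ud s$ as a strong integral. Fix $\chi\in C_{c}^{\infty}(-3,1)$ with $\chi=1$ on $[-2,0]$.

The following lemma is the only place where the geometry of $X$ is used.

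\begin{lemma}\label{lem:sampling}
Let $\tau>0$, let $n$ be a power of $2$, and set $h:=\tau/n$. For $b\in C_{c}^{\infty}(3\tau,\infty)$ and $\theta\in\R$ let
\[
f_{\theta}(s):=\frac1n\sum_{j\in\Z}\chi(j/n)e^{ij\theta}b(s-jh)\qquad(s\in\R).
\]
Then $\|T_{b}A^{-1}\|\leq M^{2}\ph_{X}(4n)^{2}\sup_{\theta}\|T_{f_{\theta}}A^{-1}\|$.
\end{lemma}

\begin{proof}
Identify $\{-3n,\ldots,n-1\}$ with $\Z/4n\Z$, and set $Q_{j}:=\frac1n\chi(j/n)T_{b(\cdot-jh)}A^{-1}$. Conjugation with $\F_{4n}$ turns convolution with $Q$ into a diagonal operator with entries of the form $T_{f_{\theta}}A^{-1}$. So this convolution has norm at most $\ph_{X}(4n)^{2}\sup_{\theta}\|T_{f_{\theta}}A^{-1}\|$ on $\ell^{2}_{4n}(X)$.

Given $x\in X$, let $y_{j}:=T(jh)x$ for $0\leq j<n$ and $y_{j}:=0$ otherwise. Then $\|y\|\leq M\sqrt n\|x\|$. If $-n<l\leq0$ and $0\leq j<n$, then $\chi((l-j)/n)=1$, so the semigroup law gives $(Q*y)_{l}=T_{b(\cdot-lh)}A^{-1}x$. Hence $T_{b}A^{-1}x=T(-lh)(Q*y)_{l}$ for $n$ values of $l$, and $\sqrt n\|T_{b}A^{-1}x\|\leq M\|Q*y\|$.
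\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}\eqref{D1}]
\emph{Step 1: a contour.} Write $\jp\xi:=1+|\xi|$, and set $\eps:=\min(1,\frac1\alpha,\frac1{2K})$ and $\delta(\xi):=\eps\jp\xi^{-\alpha}$. Let $\Gamma$ be the Lipschitz curve $z=-\delta(\xi)+i\xi$, $\xi\in\R$. On $\Gamma$ and to its right one has $\|(z+A)^{-1}\|\leq C\jp{\Imag z}^{\alpha}$. This follows from a Neumann series if $|\Real z|\leq\delta(\Imag z)$, and from the bound $M/\Real z$ otherwise. Therefore
\begin{equation}\label{eq:contour}
T_{f}=\frac{1}{2\pi i}\int_{\Gamma}\wt f(z)(z+A)^{-1}\ud z\qquad(f\in C_{c}^{\infty}(0,\infty)).
\end{equation}
Indeed, this holds on the line $\Real z=1$ by Fourier inversion, and the line may be moved because $\wt f$ decays rapidly in vertical strips. Since $(z+A)^{-1}A^{-1}=z^{-1}(A^{-1}-(z+A)^{-1})$, we also have
\begin{equation}\label{eq:onGamma}
\|(z+A)^{-1}A^{-1}\|\leq C\jp\xi^{\alpha-1}\qquad(z=-\delta(\xi)+i\xi).
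\end{equation}

\emph{Step 2: smoothing.} Let $t\geq10$ and $N\geq1$ be such that $t\geq(5N)^{\alpha}$, and set $\tau:=t/10$. All constants below are independent of $t$ and $N$. Fix a Schwartz function $\psi$ whose Fourier transform satisfies $\wh\psi\in C_{c}^{\infty}(-1,1)$ and $\wh\psi(0)=1$. Fix $\eta\in C_{c}^{\infty}(-1,1)$ with $0\leq\eta\leq1$ and $\eta=1$ on $[-\frac12,\frac12]$. Set
\[
b(s):=N\psi(N(s-t))\,\eta((s-t)/\tau)\qquad(s\in\R).
\]
Then $|1-\int b|\leq C/N$ and $\int|s-t||b(s)|\ud s\leq C/N$. As $\|(T(s)-T(t))A^{-1}\|\leq M|s-t|$, it follows that
\begin{equation}\label{eq:approx}
\|T(t)A^{-1}-T_{b}A^{-1}\|\leq C/N.
\end{equation}
For $z=-\delta(\xi)+i\xi$ and $k\in\N$ we have
\begin{equation}\label{eq:btilde}
|\wt b(z)|\leq Ce^{-(t-\tau)\delta(\xi)},\qquad|\wt b(z)|\leq C_{k}e^{-(t-\tau)\delta(\xi)}(\tau|\xi|)^{-k}\quad\text{if }|\xi|\geq2N.
\end{equation}
The first estimate is immediate. The second follows from
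\[
\wt b(z)=\frac{\tau e^{zt}}{2\pi}\int_{-N}^{N}\wh\psi(\zeta/N)\,\wt\eta(\tau(z+i\zeta))\ud\zeta
\]
and $|\wt\eta(w)|\leq C_{k}e^{|\Real w|}|w|^{-k-1}$.

\emph{Step 3: the sampled kernel.} Let $n\in[\tau N,2\tau N)$ be a power of $2$, so that $h=\tau/n$ satisfies $N\leq1/h<2N$. With $f_{\theta}$ as in Lemma \ref{lem:sampling}, one has $\wt f_{\theta}=\wt b\,\Theta$, where for $z=-\delta(\xi)+i\xi$
\[
\Theta(z)=\frac1n\sum_{j\in\Z}\chi_{\xi}(j/n)e^{ij(\theta+h\xi)},\qquad\chi_{\xi}(s):=\chi(s)e^{-\tau\delta(\xi)s}.
\]
Both $\chi_{\xi}$ and its second derivative are bounded by $Ce^{4\tau\delta(\xi)}$. Summing by parts twice, we get
\[
|\Theta(z)|\leq Ce^{4\tau\delta(\xi)}\big(1+n^{2}|1-e^{i(\theta+h\xi)}|^{2}\big)^{-1}.
\]
The integral of the last factor over $I_{m}:=[m/h,(m+1)/h]$ is at most $C/(nh)=C/\tau$ for each $m\in\Z$. So \eqref{eq:contour} and \eqref{eq:onGamma} yield
\[
\|T_{f_{\theta}}A^{-1}\|\leq\frac C\tau\sum_{m\in\Z}\sup_{\xi\in I_{m}}e^{4\tau\delta(\xi)}|\wt b(-\delta(\xi)+i\xi)|\jp\xi^{\alpha-1}.
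\]
If $m\notin\{-2,-1,0,1\}$, then $|\xi|\geq\max(2N,|m|/2)$ on $I_{m}$. By \eqref{eq:btilde} these terms contribute at most $C_{k}t^{-k}$, for any $k\geq\alpha+1$. On the other four intervals $\jp\xi\leq5N$, so $y:=t\jp\xi^{-\alpha}\geq t(5N)^{-\alpha}\geq1$. Their contribution is at most the supremum of
\[
Ct^{-1}\jp\xi^{\alpha-1}e^{-t\delta(\xi)/2}=Ct^{-1/\alpha}y^{1/\alpha-1}e^{-\eps y/2}\leq Ct^{-1/\alpha}e^{-\eps y/4}.
\]
Together with Lemma \ref{lem:sampling} and \eqref{eq:approx} this gives
\begin{equation}\label{eq:final}
\|T(t)A^{-1}\|\leq\frac CN+C_{k}\ph_{X}(4n)^{2}\Big(t^{-1/\alpha}\exp\big(-\tfrac\eps4t(5N)^{-\alpha}\big)+t^{-k}\Big).
\end{equation}

\emph{Step 4: the choice of $N$.} Let $d:=\lceil1+1/\alpha\rceil$, and define $N$ by
\[
\tfrac\eps4\,t(5N)^{-\alpha}=2d\log(2\ph_{X}(t)).
\]
Then $t\geq(5N)^{\alpha}$, and $N\geq1$ for large $t$. Moreover $4n\leq tN\leq t^{d}$. Hence $\ph_{X}(4n)^{2}$ is at most $(2\ph_{X}(t))^{2d}$, by \eqref{eq:power}, and also at most $t^{d}$. For $k$ large, the second term in \eqref{eq:final} is therefore $O(t^{-1/\alpha})$. The first term has the required size.
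\end{proof}

\subsection{Chains of representations}

We now develop the construction behind all the converse statements. By a \emph{representation} on a Banach space $Z$ we mean a strongly continuous homomorphism $U$ from $\T$ to the isometries of $Z$. On spaces of functions on $\T$ we always use translation. We denote the generator of $U$ by $\partial$. The contraction $\Pi_{k}:=\int_{\T}e^{-ik\theta}U(\theta)\ud\theta$ projects onto the eigenspace $Z^{(k)}:=\ker(\partial-ik)$. A vector has \emph{degree} at most $d$ if it lies in the sum of the $Z^{(k)}$ with $|k|\leq d$, and then $\|\partial z\|\leq d\|z\|$ by Bernstein's inequality. By Fej\'er's theorem the vectors of finite degree form a core for $\partial$.

\begin{lemma}\label{lem:resolvent}
Let $U$ be a representation on $Z$, let $B\in\La(Z)$ commute with $U$, and let $\sigma>0$ satisfy $\sigma\geq4\|B\|$. Let $-A:=\sigma\partial+B-1$, the generator of the group $U(\sigma t)e^{t(B-1)}$. Suppose that $a:=\Real(\lambda)\geq0$, and that for each $k\in\Z$ the restriction of $\lambda+A$ to $Z^{(k)}$ has an inverse $R_{k}$ with $\|R_{k}\|\leq\kappa$. Then $\lambda+A$ is invertible and
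\[
\|(\lambda+A)^{-1}\|\leq\kappa+\frac{6}{1+a}.
\]
\end{lemma}

\begin{proof}
On $Z^{(k)}$ one has $\lambda+A=\mu_{k}-B$, where $\mu_{k}:=\lambda+1-i\sigma k$. Set
\[
R:=(\lambda+1-\sigma\partial)^{-1}+\sum_{k\in\Z}(R_{k}-\mu_{k}^{-1})\Pi_{k}.
\]
The first term has norm at most $1/(1+a)$. Let $k_{0}$ minimize $|\mu_{k}|$. The summand for $k_{0}$ has norm at most $\kappa+1/(1+a)$. For $k\neq k_{0}$ one has $|\mu_{k}|^{2}\geq(1+a)^{2}+\sigma^{2}(k-k_{0})^{2}/4$. In particular $|\mu_{k}|\geq2\|B\|$, so $\|R_{k}-\mu_{k}^{-1}\|\leq2\|B\||\mu_{k}|^{-2}$. The sum of these norms is at most
\[
\sigma\int_{0}^{\infty}\frac{\ud x}{(1+a)^{2}+\sigma^{2}x^{2}/4}=\frac{\pi}{1+a}.
\]
So $R$ satisfies the stated bound. It inverts $\lambda+A$ on the vectors of finite degree, and these form a core.
\end{proof}

A \emph{chain} of length $L\geq0$ consists of Banach spaces $E_{0},\ldots,E_{L}$ with representations, and of operators $S_{j}\in\La(E_{j-1},E_{j})$ that intertwine the representations, have norm at most $2$, and are contractive on each eigenspace $E_{j-1}^{(k)}$. The \emph{gain} of a unit vector $x\in E_{0}$ is $\|S_{L}\cdots S_{1}x\|$.

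For $r\in[1,\infty)$, the \emph{$\ell^{r}$-sum} of countably many chains is the $\ell^{r}$-sum $Z$ of all their spaces. It carries the diagonal representation. It also carries the shift $S$, which acts as $S_{j+1}$ on $E_{j}$ and as zero on the last space of each chain. Then $\|S\|\leq2$, and $S$ is contractive on each $Z^{(k)}$. So Lemma \ref{lem:resolvent} applies with $\kappa=1/a$, and
\begin{equation}\label{eq:model}
-A:=8\partial+S-1\quad\text{satisfies \eqref{eq:Kreiss} with }K=7.
\end{equation}
The associated group is $T(t)=U(8t)e^{t(S-1)}$.

Let $L\geq2$ be an integer that is at least the length of a given chain. To \emph{pad the chain at scale $L$} means to extend it to the indices $-L<j\leq6L$ by repeating the first and the last space, with identity maps in between. For $x\in E_{0}$ we then let $w(x)$ be the vector with entry $x$ for $-L<j\leq0$ and entry $0$ otherwise.

\begin{lemma}\label{lem:padding}
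Let $x\in E_{0}$ be a unit vector with gain $g$. In the $\ell^{r}$-sum of the chain padded at scale $L$ one has $\|e^{4L(S-1)}w(x)\|\geq\frac{g}{10}\|w(x)\|$.
\end{lemma}

\begin{proof}
Let $P$ be a Poisson random variable with mean $4L$. For $L<j\leq6L$, the $j$-th entry of $e^{4L(S-1)}w(x)$ has norm $c_{j}g$, where $c_{j}:=\sum_{-L<i\leq0}\mathbb{P}(P=j-i)$. By Chebyshev's inequality,
\[
\sum_{L<j\leq6L}c_{j}\geq L\,\mathbb{P}(2L\leq P\leq6L)\geq\frac L2.
\]
H\"older's inequality gives $(\sum_{j}c_{j}^{r})^{1/r}\geq L^{1/r}/10$, and $\|w(x)\|=L^{1/r}$.
\end{proof}

We will use two kinds of chains. The gain of the first kind is as large as its length permits, up to a constant.

\begin{lemma}\label{lem:twonorms}
Let $V$ be a space with two equivalent complete norms $\|\cdot\|$ and $\|\cdot\|'$. Let $U$ be a representation for both norms, and suppose that the norms agree on each eigenspace. Let $r\in[1,\infty)$, and let $u\in V$ satisfy $\|u\|=1\leq\|u\|'$. Then there is a chain of length $L:=\lfloor\log_{2}\|u\|'\rfloor$ in which some unit vector has gain at least $2^{L}/3$. Its spaces are renormings of $V$, its maps are identities, and each space embeds isometrically in $(V,\|\cdot\|)\oplus_{r}(V,\|\cdot\|')$ by a map $f\mapsto(a_{1}f,a_{2}f)$ with $a_{1},a_{2}\geq0$.
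\end{lemma}

\begin{proof}
Let $E_{j}$ be $V$ with the norm given by
\[
\|f\|_{E_{j}}^{r}:=(1-2^{r(j-L)})\|f\|^{r}+2^{r(j-L)}(\|f\|')^{r}\qquad(0\leq j\leq L).
\]
These norms agree on the eigenspaces, and $\|f\|_{E_{j}}\leq2\|f\|_{E_{j-1}}$. Moreover, $\|u\|_{E_{0}}\leq3$ and $\|u\|_{E_{L}}\geq2^{L}$.
\end{proof}

For $n$ a power of $2$, apply Lemma \ref{lem:twonorms} with $r=2$ to the norms $\|\cdot\|_{2}$ and $[\,\cdot\,]$ on the $X$-valued trigonometric polynomials of degree at most $2n$. Take for $u$ the normalized polynomial from Lemma \ref{lem:uv} if $\ph_{X}(n)\geq6$, and a constant otherwise. We call the resulting chain $\mathcal{C}_{n}$. Its spaces embed isometrically in $L^{2}(0,1;X)$, and its length $L_{n}$ satisfies
\begin{equation}\label{eq:length}
L_{n}+1\geq\tfrac15\log_{2}(2\ph_{X}(n)).
\end{equation}

The second kind of chain avoids subspaces. It performs a fast Fourier transform one binary digit at a time, changes the coefficients, and transforms back.

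\begin{lemma}\label{lem:FFT}
Let $n=2^{m}$. There is a chain of length $2m+7$, all of whose spaces are isometric to $L^{2}(0,1;X)$, in which some unit vector of degree at most $4n$ has gain at least $\ph_{X}(n)^{2}/36$.
\end{lemma}

\begin{proof}
Let $Y:=\ell^{2}(\Z;X)$. For $f\in L^{2}(\T;Y)$, $j\geq0$ and $0\leq\nu<2^{j}$, set
\[
f_{j,\nu}(\theta):=2^{-j}\sum_{l=0}^{2^{j}-1}e^{-2\pi il\nu/2^{j}}f(\theta+2\pi l/2^{j}).
\]
This is the part of $f$ with frequencies congruent to $\nu$ modulo $2^{j}$. Let $V_{j}$ be $L^{2}(\T;Y)$ with the translation invariant norm $(\sum_{\nu}\|f_{j,\nu}\|_{2}^{2})^{1/2}$. One has $f_{j,\nu}(\theta)=e^{i\nu\theta}h_{\nu}(2^{j}\theta)$, where the $h_{\nu}\in L^{2}(\T;Y)$ are arbitrary. So $V_{j}$ is isometric to $L^{2}(0,1;X)$. The function $e^{ik\theta}y$ has norm $\|y\|_{Y}$ in every $V_{j}$.

Write $f_{j,\nu}=f_{+}+f_{-}$ with $f_{+}:=f_{j+1,\nu}$ and $f_{-}:=f_{j+1,\nu+2^{j}}$. Translation by $\pi/2^{j}$ maps $f_{+}+f_{-}$ to a unimodular multiple of $f_{+}-f_{-}$. Hence $\|f_{\pm}\|_{2}\leq\|f_{j,\nu}\|_{2}\leq\|f_{+}\|_{2}+\|f_{-}\|_{2}$. It follows that the identity maps between $V_{j}$ and $V_{j+1}$ have norm at most $\sqrt2$ in both directions.

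Let $u$ and $v$ be as in Lemma \ref{lem:uv}, and define $Y$-valued polynomials of degree less than $4n$ by
\[
u_{*}(\theta):=\big(\|\wh v(l)\|e^{il\theta}u(\theta)\big)_{l\in\Z},\qquad v_{*}(\theta):=\big(\|\wh u(l)\|e^{il\theta}v(\theta)\big)_{l\in\Z}.
\]
Their Fourier coefficients have equal norms:
\[
\|\wh{u_{*}}(k)\|_{Y}^{2}=\sum_{l\in\Z}\|\wh v(l)\|^{2}\|\wh u(k-l)\|^{2}=\|\wh{v_{*}}(k)\|_{Y}^{2}.
\]
Let $J:=m+3$. The integers $k$ with $|k|<4n$ are distinct modulo $2^{J}$. By the Hahn--Banach theorem there are thus contractions $Q_{\nu}\in\La(Y)$ such that $Q_{\nu}\wh{u_{*}}(k)=\wh{v_{*}}(k)$ whenever $|k|<4n$ and $k\equiv\nu$ modulo $2^{J}$. Then $Qf:=\sum_{\nu}Q_{\nu}f_{J,\nu}$ defines a contraction on $V_{J}$ which commutes with translations, and $Qu_{*}=v_{*}$. Consider the chain
\[
V_{0}\to V_{1}\to\cdots\to V_{J}\xrightarrow{\ Q\ }V_{J}\to\cdots\to V_{1}\to V_{0},
\]
where the unlabeled arrows are identities. The gain of $u_{*}/\|u_{*}\|_{2}$ is
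\[
\frac{\|v_{*}\|_{2}}{\|u_{*}\|_{2}}=\frac{[u]\,\|v\|_{2}}{[v]\,\|u\|_{2}}\geq\frac{\ph_{X}(n)^{2}}{36}.\qedhere
\]
\end{proof}

\subsection{Optimality of the decay rate}

\begin{proof}[Proof of Theorem \ref{thm:decay}\eqref{D2}]
Let $n$ be a power of $2$, and let $Z_{n}$ be the $\ell^{2}$-sum of the chain $\mathcal{C}_{n}$, without padding. Set $G_{n}:=4\partial+\frac12S-1$ on $Z_{n}$. Then $G_{n}$ generates a contraction semigroup, and $\|G_{n}\|\leq10n$ because all vectors have degree at most $2n$. On each eigenspace $\frac12S$ has norm at most $\frac12$. So Lemma \ref{lem:resolvent} applies with $\kappa=2$, and
\begin{equation}\label{eq:Gres}
\|(i\xi-G_{n})^{-1}\|\leq8\qquad(\xi\in\R).
\end{equation}

We claim that $\|e^{sG_{n}}\|\geq\frac19$ for $s:=(L_{n}+1)/4$. Let $x$ be the unit vector from Lemma \ref{lem:twonorms}, and set $x_{j}:=2^{-j}S_{j}\cdots S_{1}x$ for $0\leq j\leq L_{n}$. The norms $\|x_{j}\|$ are nonincreasing, so they lie in $[\frac13,1]$. The $j$-th entry of $e^{s(S/2-1)}(x_{i})_{i}$ is $\mathbb{P}(P\leq j)x_{j}$, where $P$ is a Poisson variable with mean $s$. By Markov's inequality $\mathbb{P}(P\leq j)\geq\frac12$ if $j+1\geq2s$, which is the case for at least half of the indices. Hence $\|e^{sG_{n}}\|\geq1/(6\sqrt2)$, and the claim follows.

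Now set $N:=20n$ and $-A_{n}:=iN+N^{-\alpha}G_{n}$. Then $\|A_{n}+iN\|\leq N/2$. So $\|(i\xi+A_{n})^{-1}\|\leq4/N$ if $|\xi|\leq N/4$. For all other $\xi$, \eqref{eq:Gres} gives the bound $8N^{\alpha}\leq8(4|\xi|)^{\alpha}$. Let $(T(t))_{t\geq0}$ be the direct sum of the semigroups $(e^{-tA_{n}})_{t\geq0}$ on the $\ell^{2}$-sum of the spaces $Z_{n}$. This is a contraction semigroup on a space isometric to a closed subspace of $L^{2}(0,1;X)$, and it satisfies \eqref{eq:BT}. With $t_{n}:=N^{\alpha}(L_{n}+1)/4$, the claim and contractivity yield
\begin{equation}\label{eq:lower}
\|T(t)A^{-1}\|\geq\frac{\|e^{-t_{n}A_{n}}\|}{\|A_{n}\|}\geq\frac cn\qquad(0\leq t\leq t_{n}).
\end{equation}

Let $C_{1}\geq1$, let $t$ be large, and let $n$ be the least power of $2$ with $n^{\alpha}\geq C_{1}t/\log(2\ph_{X}(t))$. Since $\ph_{X}(t)\leq\sqrt t$, we have $t\leq n^{k}$ for $k:=\lceil2\alpha\rceil$. So $\log(2\ph_{X}(t))\leq(k+1)\log(2\ph_{X}(n))$ by \eqref{eq:power}. Now \eqref{eq:length} shows that $t_{n}\geq cC_{1}t$, with $c$ independent of $C_{1}$. Choose $C_{1}$ such that $cC_{1}\geq1$. Then \eqref{eq:lower} and the minimality of $n$ give the required bound for large $t$. It extends to all $t\geq1$ because $\|T(t)A^{-1}\|$ is nonincreasing.
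\end{proof}

\subsection{Hilbert spaces}

To prove that \eqref{H2} implies \eqref{H1} in Theorem \ref{thm:Hilbert}, we need scalar examples for which (RV$_{\alpha}$) is sharp up to a constant.

\begin{lemma}\label{lem:scalar}
Let $\alpha>1$. There is a $K\geq0$ with the following property. For each $t\geq1$ there exist $\mu>0$ and $G\in\La(L^{2}(0,t+1))$ such that $G+\mu$ is a positive quasinilpotent operator and
\[
\|e^{sG}\|\leq e^{2\alpha s}\ \ (s\geq0),\qquad\|(a-G)^{-1}\|\leq K(a^{-\alpha}+1)\ \ (a>0),\qquad\|e^{tG}\|\geq(t/2)^{\alpha}.
\]
\end{lemma}

\begin{proof}
Set $d:=t+1$ and $q(x):=((1+x)/(1+d-x))^{\alpha/2}$ for $x\in(0,d)$. Let $H$ be the generator of the nilpotent positive semigroup on $L^{2}(0,d)$ given by $W(s)f(x):=q(x)q(x-s)^{-1}f(x-s)$ for $x>s$ and $W(s)f(x):=0$ for $x\leq s$. For $0<y<x<d$ one has
\[
\frac{q(x)}{q(y)}=\Big(1+\frac{x-y}{1+y}\Big)^{\alpha/2}\Big(1+\frac{x-y}{1+d-x}\Big)^{\alpha/2}.
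\]
Hence $\|W(s)\|\leq(1+s)^{\alpha}\leq e^{\alpha s}$ and $\|W(t)\|\geq(d/2)^{\alpha}$. For $a>0$ set $h(y):=(a(1+y))^{-\alpha/2}$. Since $\alpha>1$, we have $\|h\|_{L^{2}(0,\infty)}\leq Ca^{-\alpha/2}$. The kernel of $(a-H)^{-1}$ satisfies
\[
e^{-a(x-y)}\frac{q(x)}{q(y)}\leq Ce^{-a(x-y)/2}(1+h(y))(1+h(d-x))\qquad(y<x).
\]
Expand the product, and use Young's inequality for the first term and the Hilbert--Schmidt norm for the other three. This gives
\[
\|(a-H)^{-1}\|\leq C(a^{-1/2}+a^{-\alpha/2})^{2}\leq C(a^{-\alpha}+1),
\]
with $C$ independent of $t$.

Let $G:=\mu^{2}(\mu-H)^{-1}-\mu$ be the Yosida approximation, with $\mu\geq2\alpha$. Then $G+\mu$ is positive and quasinilpotent, and $\|e^{sG}\|\leq e^{2\alpha s}$. The resolvent bound follows from
\[
(a-G)^{-1}=\frac{1}{a+\mu}+\frac{\mu^{2}}{(a+\mu)^{2}}\Big(\frac{a\mu}{a+\mu}-H\Big)^{-1}.
\]
Finally, $e^{tG}\to W(t)$ strongly as $\mu\to\infty$, so $\|e^{tG}\|\geq(t/2)^{\alpha}$ for large $\mu$.
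\end{proof}

\begin{remark}
Direct sums of these examples show that the rate $t^{\alpha}$ in (RV$_{\alpha}$) is attained on a Hilbert space for every $\alpha>1$. In \cite[Example 3.5]{RV} this was shown for $\alpha\in\N$ up to an arbitrarily small power of $t$. For $\alpha=1$ the rate is never attained \cite{Arnold}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:Hilbert}]
If \eqref{H1} holds, then all the spaces in question are isomorphic to Hilbert spaces, and the other statements are the known theorems. Suppose that \eqref{H1} fails. Then $\ph_{X}(t)\to\infty$ by Lemma \ref{lem:phi}, so \eqref{H4} fails by Theorem \ref{thm:decay}\eqref{D2}.

By \eqref{eq:length} we have $L_{n}\to\infty$. Pad each chain $\mathcal{C}_{n}$ with $L_{n}\geq2$ at scale $L_{n}$, and consider the group \eqref{eq:model} on the $\ell^{2}$-sum. It acts on a closed subspace of $L^{2}(0,1;X)$, and $s_{0}(-A)\leq0$. By Lemma \ref{lem:padding}, $\|T(4L_{n})\|\geq2^{L_{n}}/30$. So $\w_{0}(T)>0$, and \eqref{H3} fails.

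Finally, fix $\alpha>1$. For $n=2^{m}$ let $Z$ be the $\ell^{2}$-sum of the chain from Lemma \ref{lem:FFT}, padded at scale $L:=2m+7$. Let $G$ be as in Lemma \ref{lem:scalar} with $t=t_{m}:=4L$. A positive operator $Q$ on $L^{2}(0,t_{m}+1)$ extends to $\mathcal{Z}_{m}:=L^{2}(0,t_{m}+1;Z)$, with $\|Qf\|_{Z}\leq Q(\|f\|_{Z})$ almost everywhere. In particular $G$ extends to $\mathcal{Z}_{m}$, where it commutes with the pointwise actions of $U$ and $S$. Set $B:=S+G$ and $-A_{m}:=\sigma\partial+B-1$, with $\sigma:=4\|B\|+1$. Then
\[
e^{-sA_{m}}=U(\sigma s)e^{s(S-1)}e^{sG},\qquad\|e^{-sA_{m}}\|\leq e^{(2\alpha+1)s}\qquad(s\geq0).
\]
If $f$ lies in an eigenspace of $U$, then $\|e^{-sA_{m}}f\|_{Z}\leq e^{sG}(\|f\|_{Z})$ almost everywhere. Take Laplace transforms, which converge for $a=\Real(\lambda)>0$ since $G+\mu$ is quasinilpotent. We find that Lemma \ref{lem:resolvent} applies with $\kappa=\|(a-G)^{-1}\|\leq K(a^{-\alpha}+1)$. So $A_{m}$ satisfies \eqref{eq:RV} with a constant independent of $m$. On the other hand, testing on elementary tensors and using Lemma \ref{lem:padding} gives
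\[
\|e^{-t_{m}A_{m}}\|\geq\frac{\ph_{X}(2^{m})^{2}}{360}\Big(\frac{t_{m}}{2}\Big)^{\alpha}.
\]
The $\ell^{2}$-sum of the spaces $\mathcal{Z}_{m}$ is isometric to $L^{2}(0,1;X)$. The direct sum of these semigroups is strongly continuous and satisfies \eqref{eq:RV}, but it is not $O(t^{\alpha})$. So \eqref{H2} fails.
\end{proof}

\subsection{Positive semigroups}

We use two standard facts about Banach lattices, for $p\in[1,\infty)$. First, a closed sublattice of an $L^{p}$-space is an $L^{p}$-space. Second, suppose that there is an $R\geq1$ such that
\begin{equation}\label{eq:disjoint}
R^{-1}\Big(\sum_{k=1}^{n}\|x_{k}\|^{p}\Big)^{1/p}\leq\Big\|\sum_{k=1}^{n}x_{k}\Big\|\leq R\Big(\sum_{k=1}^{n}\|x_{k}\|^{p}\Big)^{1/p}
\end{equation}
for all disjoint positive $x_{1},\ldots,x_{n}\in X$. Then $X$ is lattice isomorphic to an $L^{p}$-space. See \cite[Theorems 1.b.2 and 1.b.12]{LT}.

\begin{proof}[Proof of Theorem \ref{thm:positive}]
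Sufficiency follows from the first fact and \cite{Weis95}. Conversely, suppose that $X$ is not lattice isomorphic to an $L^{p}$-space, and let $R\geq4$. Choose disjoint positive nonzero $x_{1},\ldots,x_{n}$ that violate \eqref{eq:disjoint}, and let $F$ be the sublattice that they span. On $V:=L^{p}(\T;F)$ define
\[
J\Big(\sum_{k=1}^{n}f_{k}x_{k}\Big):=\sum_{k=1}^{n}f_{k}(\cdot-2\pi k/n)x_{k}.
\]
This is a lattice isomorphism that commutes with translations. On an eigenspace it multiplies the coordinates by unimodular scalars. So the norms $\|f\|_{V}$ and $\|Jf\|_{V}$ agree on the eigenspaces. For $u:=n^{1/p}\mathbf{1}_{[0,2\pi/n)}\sum_{k}x_{k}$ one has
\[
\|u\|_{V}=\Big\|\sum_{k=1}^{n}x_{k}\Big\|,\qquad\|Ju\|_{V}=\Big(\sum_{k=1}^{n}\|x_{k}\|^{p}\Big)^{1/p}.
\]
Apply Lemma \ref{lem:twonorms} with $r=p$ to these two norms, in the appropriate order, after normalizing $u$. We obtain a chain of length $L\geq\lfloor\log_{2}R\rfloor$ with gain at least $2^{L}/3$. Its maps and representations are positive, and its spaces are lattice isometric to closed sublattices of $L^{p}(\T;X)\oplus_{p}L^{p}(\T;X)$.

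Do this for a sequence $R\to\infty$, pad each chain at the scale of its length, and form the $\ell^{p}$-sum. The semigroup \eqref{eq:model} is positive, it acts on a closed sublattice of $L^{p}(0,1;X)$, and $s(-A)\leq0$. By Lemma \ref{lem:padding}, $\|T(4L)\|\geq2^{L}/30$ for arbitrarily large $L$. Hence $\w_{0}(T)>0$.
\end{proof}

\subsection{Fourier type}

\begin{proof}[Proof of Theorem \ref{thm:Fourier}]
Let $\gamma\geq\gamma_{X}$ with $\gamma>0$, and consider a semigroup on $Z:=L^{2}(0,1;X)$. For each $\gamma'>\gamma$, the space $Z$ has a Fourier type $p$ with $\frac1p-\frac1{p'}\leq\gamma'$. So $\w_{\gamma'}(T)\leq s_{0}(-A)$ by \cite{WW}. The moment inequality gives
\[
\|T(t)\|_{\La(Z_{\gamma},Z)}\leq C\|T(t)\|_{\La(Z)}^{1-\gamma/\gamma'}\|T(t)\|_{\La(Z_{\gamma'},Z)}^{\gamma/\gamma'}.
\]
Letting $\gamma'\downarrow\gamma$, we obtain $\w_{\gamma}(T)\leq s_{0}(-A)$.

It remains to construct the group. For each $m\in\N$, pad the chain from Lemma \ref{lem:FFT} at scale $2m+7$. The $\ell^{2}$-sum $Z$ of these chains is isometric to $L^{2}(0,1;X)$. The group \eqref{eq:model} satisfies \eqref{eq:Kreiss}, so $s_{0}(-A)\leq0$. By Lemma \ref{lem:padding} and Proposition \ref{prop:index}, there are unit vectors $w_{m}\in Z$ of degree at most $2^{m+2}$ such that
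\[
\|T(8m+28)w_{m}\|\geq\frac{\ph_{X}(2^{m})^{2}}{360}\geq\frac{2^{m\gamma_{X}}}{360}.
\]
Bernstein's inequality gives $\|Aw_{m}\|\leq C2^{m}$. Hence $\|w_{m}\|_{Z_{\gamma}}\leq C2^{m\gamma}$ for $\gamma\in[0,1]$, by the moment inequality. It follows that $\w_{\gamma}(T)\geq\frac18(\gamma_{X}-\gamma)\log2>0$ for $0\leq\gamma<\gamma_{X}$.
\end{proof}

\section{Application to two open problems}\label{sec:app}

\subsection{The power of the logarithm}

Seifert \cite[Problem 15]{OP} asked for an exponent $\beta\in[0,1]$, depending on geometric properties of the space such as its Fourier type, type or cotype, for which \eqref{eq:BT} implies
\begin{equation}\label{eq:Seifert}
\|T(t)A^{-1}\|=O\big(\log(t)^{\beta/\alpha}t^{-1/\alpha}\big)\qquad(t\to\infty).
\end{equation}

\begin{corollary}\label{cor:Seifert}
Let $X$ be a Banach space, $\alpha>0$ and $\beta\in[0,1]$. Then \eqref{eq:BT} implies \eqref{eq:Seifert} on all closed subspaces of $L^{2}(0,1;X)$ if and only if $\log\ph_{X}(t)=O(\log(t)^{\beta})$. Moreover:
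\begin{enumerate}
\item if $p_{X}<2$, then this holds only for $\beta=1$;
\item if $p_{X}=2$, then \eqref{eq:BT} implies $\|T(t)A^{-1}\|=o((\log(t)/t)^{1/\alpha})$ on $X$;
\item\label{S3} for each $\beta\in(0,1)$ there is a Banach space $Z$ with $p_{Z}=2$ on which $\beta$ is the least exponent such that \eqref{eq:BT} implies \eqref{eq:Seifert}.
\end{enumerate}
\end{corollary}

\begin{proof}
Everything except \eqref{S3} follows from Theorem \ref{thm:decay} and Proposition \ref{prop:index}. For $p\in[1,2]$ and $n,N$ powers of $2$ one has
\[
\ph_{\ell^{p}_{N}}(n)\leq\min(n,N)^{1/p-1/2}.
\]
The bound in terms of $n$ follows by interpolation between $p=1$ and $p=2$, and the bound in terms of $N$ by comparison with $\ell^{2}_{N}$. Equality holds for $n=N$, as one sees by letting $x_{j}$ be the $j$-th basis vector. Let $X$ be the $\ell^{2}$-sum of the spaces $\ell^{p_{m}}_{2^{m}}$, $m\in\N$, where $1/p_{m}=\frac12+\frac12m^{\beta-1}$. Then $\ph_{X}$ is the supremum of the corresponding functions of the summands, so $\log_{2}\ph_{X}(2^{k})=\frac12k^{\beta}$ for $k\in\N$. In particular $p_{X}=2$. Now let $Z$ be the subspace from Theorem \ref{thm:decay}\eqref{D2}.
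\end{proof}

Thus the index $p_{X}$ decides whether the Batty--Duyckaerts rate can be improved at all, but it does not determine the exponent $\beta$.

\subsection{The endpoint for Fourier type}

By \cite[Proposition 3.9]{RV}, on a space $Z$ with Fourier type $p$ the Kreiss condition implies $\|T(t)\|_{\La(Z_{\gamma},Z)}=O(t)$ for all $\gamma>\frac1p-\frac1{p'}$. It was asked in \cite[Section 3.5]{RV} whether that proposition extends to the endpoint. The corresponding statement for exponential growth bounds is true \cite{WW}, and in the related setting of polynomial decay there are endpoint results under stronger geometric assumptions \cite{DRV}. Nevertheless the answer is negative.

\begin{theorem}\label{thm:endpoint}
Let $p\in[1,2)$, $\gamma:=\frac1p-\frac1{p'}$ and $\eps\in(0,\gamma)$. There is a $C_{0}$-group on a Banach space $Z$ with Fourier type $p$ which satisfies \eqref{eq:Kreiss}, and for which
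\[
\limsup_{t\to\infty}\frac{\|T(t)\|_{\La(Z_{\gamma},Z)}}{t^{1+\gamma-\eps}}>0.
\]
\end{theorem}

\begin{proof}
By \cite{EZ} (see also \cite[Example 3.5]{RV}) there are a Hilbert space $H$ and a bounded operator $G$ on $H$ such that $\|(\lambda-G)^{-1}\|\leq K/\Real(\lambda)$ on $\C_{+}$ and $\|e^{tG}\|\geq ct^{1-\eps}$ for $t\geq0$. For $L\geq2$ set $n:=2^{L}$ and
\[
E_{j}:=\ell^{r_{j}}_{n}(H),\qquad\frac1{r_{j}}:=\frac1{p'}+\frac{\gamma j}{L}\qquad(0\leq j\leq L),
\]
with the representation $U(\theta)(h_{k})_{k=1}^{n}:=(e^{ik\theta}h_{k})_{k=1}^{n}$. The identity from $E_{j-1}$ to $E_{j}$ has norm $2^{\gamma}\leq2$, so this is a chain. Pad it at scale $L$, and let $Z$ be the $\ell^{2}$-sum over all $L\geq2$. Since $p\leq r_{j}\leq p'$, the Hausdorff--Young inequality on $H$ and Minkowski's inequality show that $Z$ has Fourier type $p$.

Let $G$ act on each coordinate, and set $B:=S+G$ and $-A:=\sigma\partial+B-1$ with $\sigma:=4\|B\|+1$. Each nonzero eigenspace $Z^{(k)}$ is a Hilbert space, on which $S$ is a direct sum of truncated shifts. Let $\lambda\in\C_{+}$ and $\mu:=\lambda+1-i\sigma k$. On each summand, $(\mu-S-G)^{-1}=\sum_{j\geq0}S^{j}(\mu-G)^{-j-1}$ is a compression of the operator of multiplication by $z\mapsto(\mu-z-G)^{-1}$ on the $H$-valued Hardy space of the unit disk. So it has norm at most $K/\Real(\lambda)$, and Lemma \ref{lem:resolvent} yields \eqref{eq:Kreiss} with a larger constant.

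Since $A$ is a bounded perturbation of $1-\sigma\partial$, we have $Z_{\gamma}=D((1-\sigma\partial)^{\gamma})$ with equivalent norms. For $\gamma=1$ this is clear. For $\gamma<1$ the difference of the fractional powers is bounded, by Balakrishnan's formula and the resolvent identity.

Let $t:=4L$, choose a unit vector $h\in H$ with $\|e^{tG}h\|\geq ct^{1-\eps}$, and set $x:=(k^{-1/p}h)_{k=1}^{n}\in E_{0}$. The operator $(1-\sigma\partial)^{\gamma}$ multiplies the $k$-th coordinate by $(1-i\sigma k)^{\gamma}$. Hence
\[
\|w(x)\|_{Z_{\gamma}}\leq CL^{1/2}\big\|(k^{-1/p'})_{k=1}^{n}\big\|_{\ell^{p'}}\leq CL^{1/2+1/p'}.
\]
On the other hand, Lemma \ref{lem:padding}, applied to a multiple of $e^{tG}x$, gives
\[
\|T(t)w(x)\|_{Z}\geq\tfrac1{10}L^{1/2}\|e^{tG}x\|_{\ell^{p}_{n}(H)}\geq cL^{1/2+1/p}t^{1-\eps}.
\]
Dividing, we find that $\|T(t)\|_{\La(Z_{\gamma},Z)}\geq ct^{1+\gamma-\eps}$ for all $t=4L$.
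\end{proof}

\end{document}
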